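\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremstar}{Theorem}
\newtheorem*{corollarystar}{Corollary}
\newtheorem*{questionstar}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
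\newcommand{\sR}{\mathscr{R}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\red}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Rigid Fano manifolds with non-Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cohomology of complex Fano manifolds $Y$ with $H^1(Y,T_Y)=0$, and show that it need not be of Hodge--Tate type. More precisely, every simple Hodge structure in the cohomology of a Fermat hypersurface occurs, up to a Tate twist, in the cohomology of a rational rigid Fano manifold. Consequently there are rigid Fano manifolds with odd cohomology, with Hodge structures of arbitrarily large level, and without full exceptional collections. The examples are hypersurfaces in smooth toric Fano varieties, which we construct from towers of semifree $\GG_m$-quotients.
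\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the cohomology of Fano manifolds without infinitesimal deformations. We do two things:
\begin{enumerate}[leftmargin=*]
\item We construct smooth toric Fano varieties $X$ with a globally generated line bundle $L$ such that $\omega_X^{-1}\otimes L^{-1}$ is ample, and such that the section ring of $L$ is a polynomial ring over a prescribed toric complete intersection;
\item We use these varieties to construct rigid Fano manifolds which carry the Hodge structures of Fermat hypersurfaces.
\end{enumerate}
All varieties are defined over $\CC$, and all Hodge structures are rational.

\subsection{Rigid Fano manifolds}
A Fano manifold $Y$ is called {\em rigid} if $H^1(Y,T_Y)=0$. The standard examples are flag varieties \cite{Bott}, toric Fano manifolds \cite{BB}, and large classes of quiver moduli \cite{BBFPR}. All of them are {\em Hodge--Tate}, i.e., $h^{p,q}=0$ for $p\ne q$; for quiver moduli see \cite{KW}. On the other hand, the familiar Fano manifolds which are not Hodge--Tate, such as cubic threefolds and moduli spaces of bundles on curves, deform together with their Hodge structures. This leads to the following problem.

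\begin{questionstar}
Is every rigid Fano manifold Hodge--Tate? Does the derived category of every rigid Fano manifold have a full exceptional collection?
\end{questionstar}

The Fano condition is essential to the question, since without it there are many rigid manifolds which are not Hodge--Tate; see \cite{BC}. We know neither an earlier answer nor a source to which the question should be attributed. We show that both parts have a negative answer.

\subsection{Local situation and semifree monoids}
Consider the ring
\begin{equation}\label{eqn:intro:ring}
R=\CC[t_1,\dots,t_6,z]/(z^3-t_1\cdots t_6), \qquad \deg t_i=1,\quad \deg z=2 .
\end{equation}
The hypersurface $\sum t_i=0$ in the toric variety $\Proj R$ is a quotient of the Fermat cubic fourfold, and has $h^{3,1}=1$. Its equation has no moduli: the $t_i$ are the only monomials of degree one, and the torus rescales them independently. However, it is singular. Our task is to transport its Hodge structure to a {\em smooth Fano} variety without creating any parameters.

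The local input is Prop.~\ref{prop:suspension}. It implies that $\Spec R$ is obtained from an affine space by a sequence of $\GG_m$-quotients, where at each stage the coordinate ring is generated by monomials of weights $0$ and $\pm1$. We call the monoids of such toric varieties {\em semifree}.

\subsection{From local to global}
We compactify the orbits of the successive groups $\GG_m$ on rapidly increasing scales. Semifreeness makes the resulting toric variety smooth (Lem.~\ref{lem:free}). We then repeat each of the compactifying coordinates many times. This makes the variety Fano, and the repeated coordinates of the $\GG_m$-orbits never occur in a section of $L$ (Thm.~\ref{thm:toric}). Cayley's trick then produces a Fano hypersurface, whose rigidity follows from Bott vanishing and a count of monomials (Thm.~\ref{thm:rigid}).

\subsection{Main results}

\begin{theoremstar}[Thm.~\ref{thm:main}]
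Let $F$ be a Fermat hypersurface of any degree and any positive dimension. There is a rational Fano manifold $Y$ with $H^1(Y,T_Y)=0$ such that every simple Hodge substructure of $H^*(F,\QQ)$ is, up to a Tate twist, a direct summand of $H^*(Y,\QQ)$.
\end{theoremstar}

\begin{corollarystar}[Cor.~\ref{cor:main}]
For every $\ell\ge1$ there is a rational rigid Fano manifold $Y$ with $h^{p,p+\ell}(Y)\neq0$ for some $p$. The category $\Db(Y)$ has no full exceptional collection, and the even big quantum cohomology of $Y$ is not generically semisimple.
\end{corollarystar}

\subsection{Further directions}
Our examples have very large dimension and Picard number. We do not know the smallest dimension of a rigid Fano manifold which is not Hodge--Tate, or whether one exists with Picard number one. The Hodge structures that we realize all have complex multiplication. We do not know whether this is forced by rigidity.

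\subsection{Related works}
Bondal asked whether the derived category of every smooth projective variety embeds into that of a Fano manifold. We do not answer that question; see \cite{KKLL, KL, Ara, Tufo} for known cases. The use of Cayley's trick with additional linear equations to reach the Fano range is due to Kiem, Kim, Lee and Lee \cite{KKLL}, and we use it in \S\ref{sec:cayley}. Their hosts of a Fermat hypersurface deform along with the hypersurface. The new point here is the choice of the ambient variety, which removes these deformations. The categorical form of Cayley's trick is due to Orlov \cite{Orlov}; we only need its counterpart in the Grothendieck ring, which is a special case of \cite[Lem.~A.4]{Jiang}.

The operation of adjoining two variables whose product is a given monomial comes from the classification of toric complete intersections by Watanabe \cite{Wat} and Nakajima \cite{Nak}. Our compactification is an iterated form of Lerman's symplectic cut \cite{Ler} and of Thaddeus's master space \cite{Tha}. Repeating a homogeneous coordinate is the wedge construction, see \cite{BBCG}; Haase and Melnikov \cite{HM} used wedges to realize every lattice polytope as a face of a reflexive polytope.

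\subsection{Organization of the paper}
In \S\ref{sec:prelim} we state the known results that we use. The local theory of semifree monoids is in \S\ref{sec:local}. The toric varieties and the rigid hypersurfaces are constructed in \S\ref{sec:global}, and their Hodge structures are studied in \S\ref{sec:hodge}.

\section{Preliminaries on toric quotients and Fermat hypersurfaces}\label{sec:prelim}

\noindent\textbf{Notations.} We write $\NN=\{0,1,2,\dots\}$. The fractional part of $a\in\QQ/\ZZ$ is denoted by $\{a\}\in[0,1)$. The support $\supp\alpha$ of a vector $\alpha$ is the set of indices of its nonzero entries.

\subsection{Toric quotients}\label{sec:GIT}
We use the following standard facts; see \cite[Ch.~14]{CLS}. Let a torus $T$ act diagonally on an affine space $\Aff$, so that each coordinate function has a weight in the character lattice $\widehat T$. Let $I$ be the set of coordinates which do not vanish at a given point. The point is $\chi$-semistable iff $\chi$ lies in the real cone spanned by the weights of $I$. Its stabilizer is trivial iff these weights generate $\widehat T$.

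Assume that all invariant polynomials are constant, that the $\chi$-semistable locus $\Aff^{\sst}$ is nonempty, and that $T$ acts freely on it. Then $X=\Aff^{\sst}/T$ is a smooth projective toric variety, and $\Aff^{\sst}\to X$ is a $T$-torsor. Each $\psi\in\widehat T$ defines a line bundle $L_\psi$ on $X$, whose sections are the regular functions of weight $\psi$ on $\Aff^{\sst}$. The bundle $L_\chi$ is ample. By the Euler sequence, $\omega_X^{-1}\simeq L_\kappa$, where $\kappa$ is the sum of the weights of all coordinates.

\begin{theorem}[{Bott--Steenbrink--Danilov; see \cite[Thm.~9.3.1]{CLS}}]\label{thm:Bott}
If $A$ is an ample line bundle on a smooth projective toric variety $P$, then $H^q(P,\Omega^p_P\otimes A)=0$ for all $p\ge0$ and $q>0$.
\end{theorem}

\subsection{Hodge structures of Fermat hypersurfaces}\label{sec:Fermat}
For $d\ge2$, let $\Phi_d$ be the group of functions $\varphi\colon(\ZZ/d)^\times\to\ZZ$ for which $\varphi(g)+\varphi(-g)$ is independent of $g$. For $\varphi\in\Phi_d$, let $H(\varphi)$ be the Hodge structure on $E=\QQ(\zeta_d)$ in which the eigenline of the embedding $\zeta_d\mapsto e^{2\pi i g/d}$ has type $(\varphi(g),\varphi(-g))$. Writing $\overline\varphi(g)=\varphi(-g)$, we have isomorphisms of rational Hodge structures
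\begin{equation}\label{eqn:CM}
H(\varphi+1)\simeq H(\varphi)(-1),\qquad H(\overline\varphi)\simeq H(\varphi),\qquad H(\varphi)\otimes_E H(\psi)\simeq H(\varphi+\psi).
\end{equation}

Let $F=\{s_1^D+\dots+s_N^D=0\}\subset\PP^{N-1}$, where $N\ge3$. The group $\mu_D^N$ acts on $F$, and we identify its characters with vectors $\lambda\in(\frac1D\ZZ/\ZZ)^N$. Call $\lambda$ {\em admissible} if $\sum\lambda_i=0$ and all $\lambda_i\ne0$. For an admissible $\lambda$ of order $d$, define $\varphi_\lambda\in\Phi_d$ by
$$\varphi_\lambda(g)=\sum_{i=1}^N\{g\lambda_i\}.$$

\begin{theorem}[{See \cite[Thm.~I]{Shi}}]\label{thm:Fermat}
The primitive part of $H^{N-2}(F,\CC)$ is a direct sum of one-dimensional eigenspaces $V(\lambda)$, one for each admissible $\lambda$. With a suitable sign convention for the action, $V(\lambda)$ has Hodge type $(\varphi_\lambda(1)-1,\varphi_\lambda(-1)-1)$.
\end{theorem}

The sum of the $V(g\lambda)$ over $g\in(\ZZ/d)^\times$ is defined over $\QQ$, and is a one-dimensional vector space over $\QQ(\zeta_d)$. As a Hodge structure it is $H(\varphi_\lambda)(1)$; by \eqref{eqn:CM} the sign convention does not matter. Thus $H^*(F,\QQ)$ is a direct sum of Tate structures and of Hodge structures $H(\varphi_\lambda)(1)$.

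\begin{theorem}[{Deligne \cite[Prop.~8.2.5]{Del}}]\label{thm:Deligne}
Let $Z\to V$ be a surjective morphism of proper schemes with $Z$ smooth. Then the kernel of $H^i(V,\QQ)\to H^i(Z,\QQ)$ is $W_{i-1}H^i(V,\QQ)$.
\end{theorem}

\section{Local geometry and semifree monoids}\label{sec:local}

A {\em monoid} means a finitely generated submonoid of a lattice. A monoid is {\em free} if it is isomorphic to some $\NN^r$.

\subsection{Reductions and suspensions}

\begin{definition}\label{def:semifree}
Let $S'$ be a monoid, and let $\nu\colon S'\to\ZZ$ be a homomorphism such that $S'$ is generated by elements on which $\nu$ takes values in $\{-1,0,1\}$. We call $\nu^{-1}(0)$ an {\em elementary reduction} of $S'$. We write $S'\red S$ if $S$ is obtained from $S'$, up to isomorphism, by a finite (possibly empty) sequence of elementary reductions. In this case we regard $S$ as a submonoid of $S'$. A monoid $S$ is {\em semifree} if $\NN^r\red S$ for some $r$.
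\end{definition}

\begin{definition}
Let $S$ be a monoid in a lattice $M$, and let $t\in S$. The {\em suspension} $S\langle t\rangle\subset M\oplus\ZZ$ is the monoid generated by $S=S\times\{0\}$ and the two elements $\xi=(0,1)$ and $\eta=(t,-1)$.
\end{definition}

Thus $\xi+\eta=t$, and a suspension increases the rank by one. Writing $a^-=\max(0,-a)$, we have
\begin{equation}\label{eqn:suspension}
S\langle t\rangle=\{(s+a^-t,\ a)\mid s\in S,\ a\in\ZZ\}.
\end{equation}

\begin{lemma}\label{lem:rules}
Let $S$ be a monoid, and let $t,t_1,t_2\in S$.
\begin{enumerate}[leftmargin=*]
\item\label{lem:rules-1} If $S'\red S$, then $S'\langle t\rangle\red S\langle t\rangle$.
\item\label{lem:rules-2} We have $S\langle t_1\rangle\langle t_2\rangle\red S\langle t_1+t_2\rangle$.
\end{enumerate}
Both reductions are compatible with the inclusions of $S$.
\end{lemma}

\begin{proof}
For \eqref{lem:rules-1}, we may assume that $S=\nu^{-1}(0)$ is an elementary reduction of $S'$. Since $\nu(t)=0$, we can extend $\nu$ to $S'\langle t\rangle$ by $\nu(\xi)=\nu(\eta)=0$. The condition on generators still holds, and by \eqref{eqn:suspension} the kernel is $S\langle t\rangle$.

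For \eqref{lem:rules-2}, the elements of $S\langle t_1\rangle\langle t_2\rangle$ are the triples
$$(s+a_1^-t_1+a_2^-t_2,\ a_1,\ a_2),\qquad s\in S,\quad a_1,a_2\in\ZZ.$$
The homomorphism $\nu=a_1-a_2$ vanishes on $S$ and takes the values $\pm1$ on the four new generators. Its kernel consists of the triples $(s+a^-(t_1+t_2),a,a)$, so it is isomorphic to $S\langle t_1+t_2\rangle$.
\end{proof}

\begin{proposition}\label{prop:suspension}
If $S$ is semifree and $0\neq t\in S$, then $S\langle t\rangle$ is semifree.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:rules} \eqref{lem:rules-1} we may assume that $S$ is free, with basis $e_1,\dots,e_r$. Call an element of a free monoid {\em squarefree} if it is a nonempty sum of distinct basis elements. Write $t$ as a sum of $\ell$ squarefree elements. We argue by induction on $\ell$, for all free monoids at once.

Let $t'=e_{i_1}+\dots+e_{i_h}$ be one of the summands, and put $S'=S\langle e_{i_1}\rangle\cdots\langle e_{i_h}\rangle$. This monoid is free: each of $e_{i_1},\dots,e_{i_h}$ is replaced by two new basis elements of which it is the sum. In particular, squarefree elements of $S$ remain squarefree in $S'$. Repeated use of Lem.~\ref{lem:rules} gives $S'\red S\langle t'\rangle$, which settles the case $\ell=1$.

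If $\ell>1$, then $t''=t-t'$ is a sum of $\ell-1$ squarefree elements of $S'$. Hence $S'\langle t''\rangle$ is semifree by induction. By Lem.~\ref{lem:rules},
\[S'\langle t''\rangle\red S\langle t'\rangle\langle t''\rangle\red S\langle t\rangle.\qedhere\]
\end{proof}

\subsection{Empty monoids}

\begin{definition}\label{def:empty}
Let $m_1,\dots,m_N$ be the standard basis of $\QQ^N$, where $N\ge3$, and let $\delta\colon\QQ^N\to\QQ$ be the sum of the coordinates. A monoid $S\subset\QQ_{\ge0}^N$ is called {\em empty} if $\delta(S)\subseteq\NN$ and
$$\{s\in S\mid\delta(s)=1\}=\{m_1,\dots,m_N\}.$$
\end{definition}

The name refers to empty lattice simplices, whose only lattice points are their vertices.

\begin{lemma}\label{lem:family}
Let $d\ge2$, $c\ge1$, $p\ge2$ and $q\ge1$ be integers such that $(p+q)/d$ is an integer $\ge2$. Put $N=cp+q$, and let $S(d,c,p,q)\subset\QQ^N$ be generated by $m_1,\dots,m_N$ and
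$$\sigma=\frac1c(m_1+\dots+m_{cp}),\qquad \tau=\frac1d(\sigma+m_{cp+1}+\dots+m_N).$$
Then $S(d,c,p,q)$ is empty and semifree.
\end{lemma}

\begin{proof}
It is empty because $\delta(\sigma)=p$ and $\delta(\tau)=(p+q)/d$ are integers $\ge2$.

Given a nonzero element $t$ of a monoid and $h\ge2$, we can adjoin $h$ generators with sum $t$ by $h-1$ suspensions along nonzero elements, namely $t=\xi_1+\eta_1$, $\eta_1=\xi_2+\eta_2$, and so on. Start with the free monoid on one generator $\tau$. Adjoin $q+1$ generators $\sigma,m_{cp+1},\dots,m_N$ with sum $d\tau$. Then adjoin $cp$ generators $m_1,\dots,m_{cp}$ with sum $c\sigma$. The resulting monoid is semifree by Prop.~\ref{prop:suspension}. It has rank $1+q+(cp-1)=N$ and lies in the rational span of the $m_i$. Hence the $m_i$ are linearly independent, and the monoid is isomorphic to $S(d,c,p,q)$.
\end{proof}

For example, the ring \eqref{eqn:intro:ring} is $\CC[S(3,1,2,4)]$.

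\subsection{The key lemma}\label{sec:key}
Fix an empty semifree monoid $S$, and a chain of elementary reductions
$$\NN^r=S_0\supseteq S_1\supseteq\dots\supseteq S_k=S,\qquad S_j=\{\alpha\in S_{j-1}\mid\nu_j(\alpha)=0\}.$$
Put $\nu_{k+1}=\delta\colon S_k\to\ZZ$. From now on we regard $m_1,\dots,m_N$ also as vectors in $\NN^r$; they are linearly independent there.

Each $\nu_j$ extends to a homomorphism $\ZZ^r\to\ZZ$. Indeed, suppose that $\nu_1,\dots,\nu_{j-1}$ have been extended, so that $S_{j-1}$ is the intersection of $\NN^r$ with a rational subspace. Let $\gamma$ be the sum of a finite set of generators of $S_{j-1}$. If $\alpha\in\ZZ^r$ lies in the rational span of $S_{j-1}$, then $\supp\alpha\subseteq\supp\gamma$, so $\alpha+h\gamma\in S_{j-1}$ for $h\gg0$. Thus the group generated by $S_{j-1}$ is a direct summand of $\ZZ^r$, and $\nu_j$ extends. We fix such extensions.

In particular $S$ is the intersection of $\NN^r$ with a subspace, so it is saturated in the group $\Lambda\subset\QQ^N$ that it generates. Since $S$ contains $m_1,\dots,m_N$, this means
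\begin{equation}\label{eqn:saturated}
S=\Lambda\cap\QQ^N_{\ge0}.
\end{equation}

\begin{lemma}[Key lemma]\label{lem:key}
There is a constant $C\ge1$ with the following property. Let $1\le j\le k+1$, and let $\alpha\in\RR^r_{\ge0}$ satisfy
$$|\nu_j(\alpha)|>C\max_{i<j}|\nu_i(\alpha)|,$$
where the maximum is $0$ if $j=1$. Then there is $\beta\in S_{j-1}$ with $\supp\beta\subseteq\supp\alpha$ and $\nu_j(\beta)=\pm1$.
\end{lemma}

\begin{proof}
For $J\subseteq\{1,\dots,r\}$, let $S_{j-1}^J$ be the set of elements of $S_{j-1}$ with support in $J$. If a sum of elements of $S_{j-1}$ lies in $S_{j-1}^J$, then so does each summand.

Suppose first that $\nu_j(\gamma)\neq0$ for some $\gamma\in S_{j-1}^J$. We claim that $\nu_j$ takes the value $1$ or $-1$ on $S_{j-1}^J$. If $j\le k$, this follows by writing $\gamma$ as a sum of generators as in Def.~\ref{def:semifree}. If $j=k+1$, it follows by writing a positive multiple of $\gamma$ as a sum of elements $m_i$.

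Suppose now that $\nu_j$ vanishes on $S_{j-1}^J$. Then it vanishes on the rational polyhedral cone
$$\{\gamma\in\RR_{\ge0}^J\mid \nu_1(\gamma)=\dots=\nu_{j-1}(\gamma)=0\},$$
which is spanned by $S_{j-1}^J$. So the image of $\RR^J_{\ge0}$ under $(\nu_1,\dots,\nu_j)$ meets the last coordinate axis of $\RR^j$ only at the origin. This image is a polyhedral cone, hence closed. By compactness of its intersection with the unit sphere, there is a constant $C_{J,j}$ such that $|\nu_j|\le C_{J,j}\max_{i<j}|\nu_i|$ on $\RR^J_{\ge0}$.

Let $C\ge1$ be an upper bound for the finitely many $C_{J,j}$. The hypothesis on $\alpha$ then excludes the second case for $J=\supp\alpha$.
\end{proof}

\begin{example}
The monoid $\NN\langle2\rangle$ of the $A_1$-singularity is obtained from $\NN^4$ by the elementary reductions
$$\nu_1=\alpha_1-\alpha_2-\alpha_3+\alpha_4,\qquad \nu_2=\alpha_2-\alpha_3.$$
The intermediate monoid is that of the conifold. The map $(\nu_1,\nu_2)$ sends $\ZZ e_2+\ZZ e_3$ onto a sublattice of index two, so some GIT quotients of $\Aff^4$ by this two-dimensional torus are singular. But $|\nu_2|\le|\nu_1|$ on $\RR_{\ge0}e_2+\RR_{\ge0}e_3$. Hence this cone is avoided when $|\nu_2|$ is much larger than $|\nu_1|$. Lem.~\ref{lem:key} is used in the same way below.
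\end{example}

\section{Global situation}\label{sec:global}

Throughout this section $S$ is an empty semifree monoid, with the notations of \S\ref{sec:key}.

\subsection{A toric Fano manifold}\label{sec:toric}
Put $b_j=\nu_j(1,\dots,1)$ and $B=1+\max_{1\le j\le k+1}|b_j|$. Choose integers $n_1,\dots,n_{k+1}$ such that
\begin{equation}\label{eqn:scales}
n_1>B,\qquad n_j-B>C\,(n_{j-1}+B)\quad\text{for }2\le j\le k+1.
\end{equation}
Then $2\le n_1<\dots<n_{k+1}$. We write $n=n_{k+1}$.

Let $\Aff$ be the affine space whose coordinates are $x_1,\dots,x_r$ together with the following $2k+1$ {\em blocks}:
$$y^+_j=(y^+_{j,1},\dots,y^+_{j,n_j}),\qquad y^-_j=(y^-_{j,1},\dots,y^-_{j,n_j})\qquad(1\le j\le k),\qquad u=(u_1,\dots,u_n).$$
We say that $y_j^\pm$ has {\em level} $j$, and that $u$ has level $k+1$. Let $T$ be the torus whose character lattice has the basis $\varepsilon_1^\pm,\dots,\varepsilon_k^\pm,\varepsilon$. It acts on $\Aff$ with the weights
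\begin{equation}\label{eqn:weights}
\wt(y^\pm_{j,a})=\varepsilon_j^\pm,\qquad \wt(u_a)=\varepsilon,\qquad
\wt(x^\alpha)=\sum_{j=1}^k\nu_j(\alpha)(\varepsilon_j^+-\varepsilon_j^-)+\nu_{k+1}(\alpha)\,\varepsilon .
\end{equation}
The sum of the weights of all coordinates is
$$\kappa=\sum_{j=1}^k\big((n_j+b_j)\varepsilon_j^++(n_j-b_j)\varepsilon_j^-\big)+(n+b_{k+1})\,\varepsilon .$$

\begin{lemma}\label{lem:free}
Let $s\in[0,1]$, and let $I$ be a set of coordinates such that $\kappa-s\varepsilon$ lies in the real cone spanned by the weights of $I$. Then:
\begin{enumerate}[leftmargin=*]
\item\label{lem:free-1} The weights of $I$ generate $\widehat T$.
\item\label{lem:free-2} Either $I$ contains some $u_a$, or $I$ contains all the variables of some monomial $x^{m_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa-s\varepsilon=\sum_j(c_j^+\varepsilon_j^++c_j^-\varepsilon_j^-)+c\,\varepsilon$. The coefficient belonging to a block of level $j$ lies in $[n_j-B,n_j+B]$, and in particular it is positive.

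Express $\kappa-s\varepsilon$ as a nonnegative combination of the weights of $I$, and let $\alpha\in\RR^r_{\ge0}$ be the vector of coefficients of the weights of $x_1,\dots,x_r$. Then $x_i\in I$ for all $i\in\supp\alpha$. By \eqref{eqn:weights},
\begin{equation}\label{eqn:ineq}
\nu_j(\alpha)\le c_j^+,\qquad -\nu_j(\alpha)\le c_j^-\qquad(1\le j\le k),\qquad \nu_{k+1}(\alpha)\le c.
\end{equation}
In particular $|\nu_j(\alpha)|\le n_j+B$ for $j\le k$.

Call a block {\em missing} if none of its coordinates lies in $I$. For a missing block, the corresponding inequality in \eqref{eqn:ineq} is an equality. Since $c_j^\pm>0$, at most one block of each level is missing. Let $J$ be the set of levels of the missing blocks. For $j\in J$, \eqref{eqn:scales} gives
$$|\nu_j(\alpha)|\ge n_j-B>C\max_{i<j}|\nu_i(\alpha)|.$$
By Lem.~\ref{lem:key} there is $\beta_j\in S_{j-1}$ such that $\nu_j(\beta_j)=\pm1$ and all the variables of $x^{\beta_j}$ lie in $I$. Note that $\nu_i(\beta_j)=0$ for $i<j$.

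The subgroup generated by the weights of $I$ contains the basis vectors of all blocks which are not missing. The quotient of $\widehat T$ by these vectors is $\ZZ^J$. The images in $\ZZ^J$ of the weights $\wt(x^{\beta_j})$, $j\in J$, form a triangular matrix with diagonal entries $\pm1$. This proves \eqref{lem:free-1}.

If the block $u$ is missing, then $\beta_{k+1}$ is an element of $S$ with $\delta(\beta_{k+1})=1$. So it is one of the $m_i$, which proves \eqref{lem:free-2}.
\end{proof}

Let $\Aff^{\sst}$ be the $\kappa$-semistable locus. We grade the ring $\CC[S][u_1,\dots,u_n]$ by $\deg x^\alpha=\delta(\alpha)$ for $\alpha\in S$, and $\deg u_a=1$.

\begin{theorem}\label{thm:toric}
The torus $T$ acts freely on $\Aff^{\sst}$, and $X=\Aff^{\sst}/T$ is a smooth projective toric variety. The line bundle $L=L_\varepsilon$ has the following properties:
\begin{enumerate}[leftmargin=*]
\item\label{thm:toric-1} Both $\omega_X^{-1}$ and $\omega_X^{-1}\otimes L^{-1}$ are ample.
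\item\label{thm:toric-2} We have $\bigoplus_{h\ge0}H^0(X,L^{h})=\CC[S][u_1,\dots,u_n]$. In particular $x^{m_1},\dots,x^{m_N},u_1,\dots,u_n$ form a basis of $H^0(X,L)$.
\item\label{thm:toric-3} The bundle $L$ is globally generated.
\item\label{thm:toric-4} The sections $u_1,\dots,u_n$ cut out transversally a smooth irreducible subvariety $X_0\subset X$, and the sections in $\CC[S]$ define a surjective morphism $X_0\to\Proj\CC[S]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a monomial on $\Aff$ whose weight is a multiple of $\varepsilon$. By \eqref{eqn:weights}, the sum of the coefficients of $\varepsilon_j^+$ and $\varepsilon_j^-$ in its weight is its total degree in the blocks $y_j^+$ and $y_j^-$. So it involves no variable $y^\pm_{j,a}$. Its exponent $\alpha$ in the variables $x$ then satisfies $\nu_1(\alpha)=\dots=\nu_k(\alpha)=0$, i.e., $\alpha\in S$. Therefore the polynomials of weight $h\varepsilon$ form the degree $h$ part of $\CC[S][u_1,\dots,u_n]$. In particular, the invariant polynomials are constant.

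All coefficients of $\kappa$ are positive, so a point with at least one nonzero coordinate in every block is semistable. Each block has at least two coordinates. Hence every coordinate hyperplane meets $\Aff^{\sst}$. The unstable locus is a union of coordinate subspaces, so it has codimension $\ge2$. The action on $\Aff^{\sst}$ is free by Lem.~\ref{lem:free} \eqref{lem:free-1}. By \S\ref{sec:GIT} we obtain the first assertion, statement \eqref{thm:toric-2}, and the ampleness of $\omega_X^{-1}=L_\kappa$.

To finish the proof of \eqref{thm:toric-1}, it suffices to show that $\kappa$ and $\kappa-\varepsilon$ have the same semistable locus. Let $K$ be the cone spanned by the weights of a set of coordinates. If $\kappa-s\varepsilon\in K$ for some $s\in[0,1]$, then Lem.~\ref{lem:free} \eqref{lem:free-1} shows that $K$ has full dimension and that $\kappa-s\varepsilon$ lies on no proper face of $K$. So the set of $s\in[0,1]$ with $\kappa-s\varepsilon\in K$ is both open and closed. Hence $\kappa\in K$ iff $\kappa-\varepsilon\in K$, as required.

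Statement \eqref{thm:toric-3} follows from Lem.~\ref{lem:free} \eqref{lem:free-2}.

For \eqref{thm:toric-4}, note that $\wt(x^{m_1})=\varepsilon$. So every point at which $u=0$ and all other coordinates are nonzero is semistable. Thus $X_0$ is the free quotient of a dense open subset of the linear subspace $\{u=0\}$; it is smooth, irreducible and cut out transversally. By \eqref{thm:toric-3} the sections $x^{m_i}$ have no common zero on $X_0$, so we get a morphism $X_0\to\Proj\CC[S]$. No nonzero homogeneous element of $\CC[S]$ vanishes identically on $X_0$. Hence this morphism is dominant, and it is surjective because $X_0$ is projective.
\end{proof}

\subsection{Cayley's trick and rigidity}\label{sec:cayley}
Put $w=x^{m_1}+\dots+x^{m_N}\in H^0(X,L)$, and let $v_0,\dots,v_n$ be the homogeneous coordinates of $\PP^n$. We define
\begin{align*}
Z&=\{w=u_1=\dots=u_n=0\}\subset X,\\
Y&=\{W=0\}\subset X\times\PP^n,\qquad\text{where}\quad W=v_0w+v_1u_1+\dots+v_nu_n.
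\end{align*}

\begin{lemma}\label{lem:Z}
The sections $w,u_1,\dots,u_n$ cut out $Z$ transversally. In particular $Z$ is smooth of codimension $n+1$ in $X$.
\end{lemma}

\begin{proof}
The sections $x^{m_i}$ have no common zero on $X_0$. By Bertini's theorem, a general combination $\sum t_ix^{m_i}$ cuts out a smooth divisor of $X_0$, and we may assume that all $t_i\ne0$. The torus $\GG_m^r$ which rescales $x_1,\dots,x_r$ acts on $X_0$. Since the $m_i$ are linearly independent, some element of this torus takes $\sum t_ix^{m_i}$ to $w$.
\end{proof}

\begin{theorem}\label{thm:rigid}
The variety $Y$ is a rational Fano manifold, and $H^1(Y,T_Y)=0$.
\end{theorem}

\begin{proof}
At a singular point of $Y$ we would have $w=u_1=\dots=u_n=0$ and $v_0\,dw+\sum v_a\,du_a=0$. This contradicts Lem.~\ref{lem:Z}, so $Y$ is smooth. The projection $Y\to X$ is a Zariski locally trivial $\PP^{n-1}$-bundle over $X\setminus Z$. The preimage of $Z$ is $Z\times\PP^n$, which has dimension $\dim X-1<\dim Y$. Hence $Y$ is irreducible and rational.

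Put $P=X\times\PP^n$ and $\sL=\sO_P(Y)=L\boxtimes\sO(1)$. By Thm.~\ref{thm:toric} \eqref{thm:toric-1}, the bundles $\omega_P^{-1}$ and
$$\omega_P^{-1}\otimes\sL^{-1}=(\omega_X^{-1}\otimes L^{-1})\boxtimes\sO(n)$$
are ample. So $Y$ is Fano by adjunction.

Since $T_P\simeq\Omega_P^{\dim P-1}\otimes\omega_P^{-1}$, Thm.~\ref{thm:Bott} gives $H^1(P,T_P)=0$ and $H^2(P,T_P\otimes\sL^{-1})=0$. Hence $H^1(Y,T_P|_Y)=0$, and the normal bundle sequence shows that
$$H^1(Y,T_Y)=\Coker\big(H^0(Y,T_P|_Y)\to H^0(Y,\sL|_Y)\big).$$
As $H^1(P,\sO_P)=0$, the space $H^0(Y,\sL|_Y)$ is a quotient of $H^0(P,\sL)=\bigoplus_{a=0}^n H^0(X,L)\,v_a$.

A vector field $\theta$ on $\Aff\times\Aff^{n+1}$ which is invariant under $T\times\GG_m$ descends to $P$, and its image in $H^0(Y,\sL|_Y)$ is the restriction of $\theta(W)$. So it suffices to show that the sections $\theta(W)$ span $H^0(P,\sL)$. For $1\le a\le n$, $f\in H^0(X,L)$ and $\rho\in\CC^r$, the following vector fields are invariant, and
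$$f\frac{\partial W}{\partial u_a}=fv_a,\qquad
v_0\frac{\partial W}{\partial v_a}=u_av_0,\qquad
\sum_{l=1}^r\rho_l\,x_l\frac{\partial W}{\partial x_l}=\sum_{i=1}^N\langle\rho,m_i\rangle\,x^{m_i}v_0 .$$
The sections of the first kind span $\bigoplus_{a\ge1}H^0(X,L)\,v_a$. Those of the third kind include every $x^{m_i}v_0$, because the $m_i$ are linearly independent. Together with those of the second kind they span $H^0(X,L)\,v_0$, by Thm.~\ref{thm:toric} \eqref{thm:toric-2}.
\end{proof}

\section{Hodge structures of rigid Fano manifolds}\label{sec:hodge}

\subsection{The cohomology of the hypersurface}

\begin{proposition}\label{prop:hodge}
Let $S\subset\QQ^N$ be an empty semifree monoid, and let $Y$ be as in \S\ref{sec:cayley}. Let $\lambda\in(\QQ/\ZZ)^N$ be the class of an element of $S$, and assume that all $\lambda_i\neq0$. Then $H(\varphi_\lambda)(1-n)$ is a direct summand of $H^{N-2+2n}(Y,\QQ)$.
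\end{proposition}

\begin{proof}
Choose $D$ with $\Lambda\subseteq\frac1D\ZZ^N$, and let $\Gamma\subseteq\mu_D^N$ be the common kernel of the characters in $\Lambda/\ZZ^N$. By \eqref{eqn:saturated} we have $\CC[S]\simeq\CC[s_1,\dots,s_N]^\Gamma$, where $x^{m_i}$ corresponds to $s_i^D$. Hence
$$V:=\Proj\big(\CC[S]/(w)\big)\simeq F/\Gamma,$$
where $F\subset\PP^{N-1}$ is the Fermat hypersurface of degree $D$. So $H^{N-2}(V,\QQ)=H^{N-2}(F,\QQ)^\Gamma$ is pure of weight $N-2$. The character $\lambda$ is admissible because $\delta(S)\subseteq\ZZ$, and all its multiples are trivial on $\Gamma$. By \S\ref{sec:Fermat}, $H^{N-2}(V,\QQ)$ therefore contains $H(\varphi_\lambda)(1)$.

The variety $Z$ is the preimage of $V$ under the surjection $X_0\to\Proj\CC[S]$ of Thm.~\ref{thm:toric} \eqref{thm:toric-4}, and it is smooth by Lem.~\ref{lem:Z}. By Thm.~\ref{thm:Deligne}, the map $H^{N-2}(V,\QQ)\to H^{N-2}(Z,\QQ)$ is injective.

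Finally, the description of the fibers of $Y\to X$ in the proof of Thm.~\ref{thm:rigid} gives the relation
$$[Y]=[\PP^{n-1}]\cdot[X]+\LL^n\cdot[Z]$$
in the Grothendieck ring of varieties. (This is the rank one quotient case of \cite[Lem.~A.4]{Jiang}, for the cokernel of $(w,u_1,\dots,u_n)\colon\sO_X\to L^{\oplus(n+1)}$.) The three varieties are smooth and projective, and polarizable pure Hodge structures form a semisimple category. Taking the weight $i$ part of the Hodge realization of this relation, we obtain
$$H^i(Y,\QQ)\simeq H^{i-2n}(Z,\QQ)(-n)\oplus\bigoplus_{a=0}^{n-1}H^{i-2a}(X,\QQ)(-a).$$
The case $i=N-2+2n$ proves the proposition.
\end{proof}

\begin{example}\label{ex:cubic}
Let $\ell\ge2$, and take $S=S(3,1,2,3\ell-2)$. Then $N=3\ell$ and
$$\CC[S]=\CC[t_1,\dots,t_{3\ell},z]/(z^3-t_1\cdots t_{3\ell}).$$
The class of $\tau$ is $\lambda=(\frac13,\dots,\frac13)$, so $\varphi_\lambda(1)=\ell$ and $\varphi_\lambda(-1)=2\ell$. The rigid Fano manifold $Y$ therefore satisfies
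$$h^{\,n+\ell-1,\ n+2\ell-1}(Y)\neq0.$$
\end{example}

\subsection{Proof of the main results}

\begin{theorem}\label{thm:main}
Let $F$ be a Fermat hypersurface of positive dimension. There is a rational Fano manifold $Y$ with $H^1(Y,T_Y)=0$ such that every simple Hodge substructure of $H^*(F,\QQ)$ is, up to a Tate twist, a direct summand of $H^*(Y,\QQ)$.
\end{theorem}

\begin{proof}
A product of rational rigid Fano manifolds is again a rational rigid Fano manifold. This follows from the K\"unneth formula, since $H^1(\sO)=0$ on each factor. Let $\sR$ be the class of finite direct sums of simple Hodge structures, each of which occurs, up to a Tate twist, in the cohomology of some rational rigid Fano manifold. By taking products, we see that $\sR$ is closed under tensor products. It contains the Tate structures and is closed under twists and quotients. Taking products once more, it suffices by \S\ref{sec:Fermat} to show that $H(\varphi_\lambda)\in\sR$ for every admissible $\lambda$.

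Let $d\ge2$ be the order of $\lambda$, and put
$$G=\{\varphi\in\Phi_d\mid H(\varphi)\in\sR\}.$$
By \eqref{eqn:CM}, $G$ contains the constant functions, and it is closed under addition and under $\varphi\mapsto\overline\varphi$. Since $\varphi+\overline\varphi$ is constant, $G$ is a subgroup of $\Phi_d$.

For $1\le c\le d-1$, define the function $\theta_c(g)=\{cg/d\}$ on $(\ZZ/d)^\times$. In the monoid $S(d,c,p,q)$ of Lem.~\ref{lem:family}, the element $c\tau$ has $cp$ coordinates equal to $1/d$ and $q$ coordinates equal to $c/d$. Its class in $(\QQ/\ZZ)^N$ has order $d$ and no zero entries. By Thm.~\ref{thm:rigid} and Prop.~\ref{prop:hodge},
\begin{equation}\label{eqn:inG}
cp\,\theta_1+q\,\theta_c\in G\qquad\text{whenever }p\ge2,\quad q\ge1,\quad p+q\in\{2d,3d,\dots\}.
\end{equation}
Take $c=1$ in \eqref{eqn:inG}, and subtract the case $(p,q)=(2,2d-2)$ from the case $(2,3d-2)$. This gives $d\,\theta_1\in G$. For arbitrary $c$, subtract the case $(2,2d-2)$ from the case $(3,2d-3)$. This gives $c\,\theta_1-\theta_c\in G$.

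Now write the entries of $\lambda$ as $a_i/d$ with $1\le a_i\le d-1$. Since $d$ divides $\sum a_i$, we conclude that
\[\varphi_\lambda=\sum_i\theta_{a_i}=\Big(\sum_ia_i\Big)\theta_1-\sum_i(a_i\theta_1-\theta_{a_i})\in G.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:main}
For every $\ell\ge1$ there is a rational rigid Fano manifold $Y$ with $h^{p,p+\ell}(Y)\ne0$ for some $p$. For such a manifold, $\Db(Y)$ has no full exceptional collection, and the even big quantum cohomology is not generically semisimple.
\end{corollary}

\begin{proof}
For $\ell\ge2$ the manifold is given by Ex.~\ref{ex:cubic}. For $\ell=1$, apply Thm.~\ref{thm:main} to the Fermat cubic curve. A smooth projective variety with a full exceptional collection is Hodge--Tate, by the additivity of Hochschild homology and the Hochschild--Kostant--Rosenberg theorem; see, e.g., \cite[Lem.~2.1]{LZZ}. A smooth projective variety with generically semisimple even quantum cohomology is Hodge--Tate by \cite{HMT}.
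\end{proof}

\end{document}
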